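\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{introthm}{Theorem}
\newtheorem{introdef}[introthm]{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The F-conjecture holds up to a universal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The F-conjecture on the nef cone of $\M_{0,n}$ has recently been disproved. We show that its failure is bounded independently of $n$ and of the characteristic. If the degrees of a divisor $L$ on the F-curves lie between $m$ and $M$, then $L-(98m-97M)\kappa$ is nef and is an effective sum of boundary divisors, where $\kappa$ is the log canonical class.
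\end{abstract}

\maketitle

\section{Introduction}

The F-conjecture \cite{KM,GKM} predicted that a divisor on $\M_{0,n}$ is nef as soon as it has nonnegative degree on the one-dimensional boundary strata, which are called F-curves. Alexeev \cite{Ale0,Alep} has shown that this is false for large $n$. His counterexamples leave open the size of the failure, and so lead to the question that we answer here:
\begin{quote}
\emph{Do the F-curves control the nef cone of $\M_{0,n}$ uniformly in $n$?}
\end{quote}
The answer is yes. Precise statements are collected in Section~\ref{sec:results}. Section~\ref{sec:context} compares them with earlier work and explains the method.

\subsection{Results}\label{sec:results}

Let $\Delta$ be the total boundary of $\M_{0,n}$ and let $\kappa=K_{\M_{0,n}}+\Delta$. The class $\kappa$ is ample and has degree one on every F-curve, so it is a natural unit of measurement.

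\begin{introdef}
The \textbf{F-norm} of a real divisor class $L$ on $\M_{0,n}$ is
\[
\norm{L}=\max_F\,|L\cdot F|,
\]
where $F$ runs over the F-curves. We write $\gamma_n$ for the least number $\gamma$ such that $L+\gamma\norm{L}\kappa$ is nef for every $L$.
\end{introdef}

One always has $\gamma_n\ge1$, and the F-conjecture for $\M_{0,n}$ is equivalent to $\gamma_n=1$ (Proposition~\ref{prop:gamma}). Our question asks whether the sequence $\gamma_n$ is bounded.

\begin{introthm}[Theorems~\ref{thm:boundary} and~\ref{thm:nef}]\label{thm:main}
For every $n\ge4$ and every real divisor class $L$ on $\M_{0,n}$, in any characteristic, the class
\[
L+195\,\norm{L}\,\kappa
\]
is nef, and it is a nonnegative combination of boundary divisors. In particular, $\gamma_n\le195$ for all $n$.
\end{introthm}

This gives a test for ampleness which uses only F-curves and does not mention $n$. Dually, it confines the Mori cone.

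\begin{introthm}[Corollaries~\ref{cor:ample} and~\ref{cor:curves}]\label{thm:cones}
Let $n\ge4$.
\begin{enumerate}
\item A divisor $L$ on $\M_{0,n}$ is ample if
\[
98\,\min_F\,(L\cdot F)>97\,\max_F\,(L\cdot F).
\]
\item The class of every curve in $\M_{0,n}$ is a nonnegative combination of the classes $98F-97F'$, where $F$ and $F'$ are F-curves.
\end{enumerate}
\end{introthm}

For effectivity the correction term can be distributed among the markings. Let $\norm{L}_x$ be the maximum of $|L\cdot F|$ over the F-curves on which the marking $x$ lies on the moving component.

\begin{introthm}[Theorem~\ref{thm:local}]
For every real divisor class $L$ on $\M_{0,n}$, the class
\[
L+117\sum_{x=1}^n\norm{L}_x\,\psi_x
\]
is a nonnegative combination of boundary divisors.
\end{introthm}

The nefness statement in Theorem~\ref{thm:main} also holds on $\M_{g,n}$, with the same constant, in characteristic different from two (Corollary~\ref{cor:genus}).

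\subsection{Context and commentary}\label{sec:context}

Keel and McKernan \cite{KM} proved the F-conjecture for $n\le7$, and Fedorchuk and Mellit \cite{FM} proved it for $n=8$. Gibney, Keel and Morrison \cite{GKM} reduced the conjecture in higher genus to genus zero. They also asked whether every F-nef divisor, that is, every divisor of nonnegative degree on all F-curves, is an effective sum of boundary divisors. A positive answer would have given the conjecture by induction on the strata, but Pixton \cite{Pix} found a counterexample on $\M_{0,12}$. The results of Pixton and Alexeev show that neither assertion of Theorem~\ref{thm:main} remains true with $1$ in place of $195$.

Sufficient conditions for nefness that are valid for all $n$ have been found by Farkas and Gibney \cite{FG}, by Gibney and Maclagan \cite{GM}, and by Fedorchuk \cite{Fed}, among others. They ask for suitable expressions of the divisor, or of its restrictions to strata, in terms of tautological classes. We use the same induction on strata, and we use the description of divisors by set functions that is developed in \cite{Fed}. Our contribution is to produce the required expressions from a bound on the F-degrees alone. To our knowledge, no bound on $\gamma_n$ independent of $n$ was known. We have not seen the question stated in this form in the literature.

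Here is the idea. A divisor class is a function $f$ on the subsets of the markings, taken modulo the functions whose line bundle is trivial. The latter are the quadratic functions, and the degrees on F-curves are third differences of $f$. We must therefore approximate a function with small third differences by a quadratic function. The boundary coefficients of $\kappa$ are roughly the sizes of the subsets, so an error of order $|I|$ on the subset $I$ can be absorbed.

The obvious choice is the quadratic function that agrees with $f$ on points and pairs. Its error has order $|I|^2$, already for $\kappa$ itself, and this costs a factor of $n$. We observe instead that the first difference of $f$ at any one marking is a nearly additive set function. A theorem of Kalton and Roberts \cite{KR}, proved by means of Pippenger's concentrator graphs, approximates such a function by a measure, with an error that does not depend on the size of the ground set. We assemble these measures, one for each marking, into a quadratic function. Each element of $I$ then contributes a bounded error.

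Our constant is five times the bound for the Kalton--Roberts constant obtained in \cite{BPR}, and we do not expect it to be optimal. We do not decide whether every F-nef divisor is itself effective.

\subsection{Computations}

Theorem~\ref{thm:main} would be easy if a divisor of bounded F-norm could always be written with bounded coefficients. In Section~\ref{sec:example} we show that it cannot. The Fourier entropy on $\mathbb F_2^d$ defines a divisor on $\M_{0,2^d}$ of F-norm at most $3/2$. Every expression of it in $\psi$ classes and boundary divisors has a coefficient of order at least $d$.

\subsection{Notations and conventions}

The ground field is algebraically closed, of arbitrary characteristic unless we say otherwise. Divisor and curve classes have real coefficients. The markings form a set $N$ of cardinality $n\ge4$, and $\M_N$ stands for $\M_{0,n}$. We write $L\succeq0$ if the class $L$ is a nonnegative combination of boundary divisors. For a set function $f$ we abbreviate $f(\{x\})$ to $f(x)$.

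\section{Preliminaries}

\subsection{Divisors and F-curves}\label{sec:divisors}

The following facts are standard; see \cite{Keel,KM,GKM}. A \emph{split} is an unordered partition $N=I\sqcup I^c$ into two parts of size at least two. It determines a boundary divisor
\[
\Delta_I=\Delta_{I^c}\cong\M_{I\sqcup\{\ast\}}\times\M_{I^c\sqcup\{\ast\}}.
\]
The Picard group of this product is the sum of the Picard groups of the factors. The $\Delta_I$ span $\operatorname{Pic}(\M_N)_\R$, which has dimension $2^{n-1}-1-\binom n2$. Linear and numerical equivalence agree on $\M_N$.

For distinct markings $x,y,z$, the cotangent line class at $x$ is
\[
\psi_x=\sum_{x\in I,\ y,z\notin I}\Delta_I.
\]
Thus $\psi_x\succeq0$. Adding the formula with $x$ and $y$ exchanged gives
\begin{equation}\label{eq:pair}
\psi_x+\psi_y=\sum_{x\in I,\ y\notin I}\Delta_I.
\end{equation}
Put $\psi=\sum_x\psi_x$. Summing \eqref{eq:pair} over all pairs, we get
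\begin{equation}\label{eq:psi}
\psi=\sum_{\text{splits}}\frac{|I|\,(n-|I|)}{n-1}\,\Delta_I.
\end{equation}
We have $\kappa=\psi-\Delta$. This class is ample \cite{KM,KT}, and its restriction to $\Delta_I$ is the sum of the pull-backs of the classes $\kappa$ of the two factors.

The general member of an F-curve has one component with four special points. This component partitions $N$ into four nonempty sets $A,B,C,D$, and the partition determines the class $F_{A,B,C,D}$ of the curve. Every partition occurs. The degree of $\psi_x$ on $F_{A,B,C,D}$ is $1$ if $\{x\}$ is one of the four parts, and is $0$ otherwise. The degree of $\Delta_I$ is $1$ if $I$ is a union of two parts, $-1$ if $I$ or $I^c$ is one of the parts, and $0$ otherwise. In this notation $\norm{L}_x$ is the maximum of $|L\cdot F_{\{x\},B,C,D}|$, and $\norm L_x\le\norm L$.

\subsection{Divisors as set functions}

Call $f\colon2^N\to\R$ \emph{symmetric} if $f(\emptyset)=0$ and $f(I)=f(I^c)$ for all $I$. Such a function defines the class
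\[
L_f=\sum_{x\in N}f(x)\,\psi_x-\sum_{\text{splits}}f(I)\,\Delta_I,
\]
and every class has this form. The intersection numbers above give
\begin{multline}\label{eq:degree}
L_f\cdot F_{A,B,C,D}=f(A)+f(B)+f(C)+f(D)\\
-f(A\cup B)-f(A\cup C)-f(B\cup C).
\end{multline}
The class $\kappa$ comes from the function equal to $1$ on all proper nonempty subsets. In particular $\kappa\cdot F=1$ for every F-curve $F$.

Fix a marking $r$, the \emph{root}, and put $N_r=N\setminus\{r\}$. Restriction identifies the symmetric functions with the functions $f\colon2^{N_r}\to\R$ that vanish on $\emptyset$. In these terms
\begin{equation}\label{eq:rooted}
L_f=\sum_{x\in N_r}f(x)\,\psi_x+f(N_r)\,\psi_r-\sum_{I\in\mathcal S_r}f(I)\,\Delta_I,
\end{equation}
where $\mathcal S_r=\{I\subseteq N_r:2\le|I|\le n-2\}$. We call a function on $2^{N_r}$ \emph{quadratic} if it has the form
\[
q(I)=\sum_{x\in I}a_x+\sum_{\{x,y\}\subseteq I}a_{xy},
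\]
the second sum being over two-element subsets. For $x\neq y$ in $N$, let $c_{xy}$ be the symmetric function that is $1$ on the sets containing exactly one of $x,y$, and $0$ on all other sets.

\begin{lemma}\label{lem:kernel}
For a symmetric function $f$ the following are equivalent:
\begin{enumerate}
\item $L_f=0$;
\item $f$ is a linear combination of the functions $c_{xy}$;
\item the restriction of $f$ to $2^{N_r}$ is quadratic.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in N_r$ let $1_x(I)$ be $1$ if $x\in I$ and $0$ otherwise. On $2^{N_r}$ we have $c_{xr}=1_x$ and $c_{xy}=1_x+1_y-2\cdot1_x1_y$. So (2) and (3) are equivalent, and they define a space of dimension $(n-1)+\binom{n-1}2=\binom n2$. By \eqref{eq:pair} this space lies in the kernel of $f\mapsto L_f$. That map is surjective and its source has dimension $2^{n-1}-1$, so its kernel also has dimension $\binom n2$.
\end{proof}

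Subtract the quadratic function $|I|$ from the function defining $\kappa$ and apply \eqref{eq:rooted}. This gives
\begin{equation}\label{eq:kappa}
\kappa=\sum_{I\in\mathcal S_r}(|I|-1)\,\Delta_I-(n-2)\,\psi_r.
\end{equation}

\subsection{Nearly additive set functions}

The next result is due to Kalton and Roberts \cite{KR}, with a constant smaller than $45$. Bondarenko, Prymak and Radchenko \cite{BPR} lowered the constant to $39$.

\begin{theorem}\label{thm:KR}
Let $X$ be a finite set and let $\varepsilon\ge0$. Suppose that $g\colon2^X\to\R$ satisfies $g(\emptyset)=0$ and
\[
|g(S\cup T)-g(S)-g(T)|\le\varepsilon
\]
for all disjoint $S,T\subseteq X$. Then there are real numbers $(\mu_y)_{y\in X}$ such that
\[
\Bigl|g(S)-\sum_{y\in S}\mu_y\Bigr|\le39\,\varepsilon\qquad\text{for all }S\subseteq X.
\]
\end{theorem}

\section{Small representatives of divisor classes}

In this section we choose a function representing a given class whose value on $I$ grows at most linearly with $|I|$. Fix a class $L=L_f$ and a root $r$. For $x\in N_r$ and $S\subseteq N_r\setminus\{x\}$, put
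\[
g_x(S)=f(S\cup\{x\})-f(S)-f(x).
\]

\begin{lemma}\label{lem:additive}
We have $g_x(\emptyset)=0$. For all disjoint $S,T\subseteq N_r\setminus\{x\}$,
\[
|g_x(S\cup T)-g_x(S)-g_x(T)|\le\norm{L}_x.
\]
\end{lemma}

\begin{proof}
The first claim is clear, and it implies the second when $S$ or $T$ is empty. Suppose that both are nonempty, and let $R$ be the complement of $S\cup T\cup\{x\}$ in $N$. Then $R$ contains $r$, so $\{x\},S,T,R$ is a partition of $N$ into four nonempty parts. Using $f(S\cup T\cup\{x\})=f(R)$, we find
\begin{multline*}
g_x(S\cup T)-g_x(S)-g_x(T)=f(x)+f(S)+f(T)+f(R)\\
-f(S\cup\{x\})-f(T\cup\{x\})-f(S\cup T).
\end{multline*}
By \eqref{eq:degree}, the right side equals $L\cdot F_{\{x\},S,T,R}$.
\end{proof}

\begin{proposition}\label{prop:representative}
Choose a total order on $N_r$. There is a function $e\colon2^{N_r}\to\R$ such that
\begin{equation}\label{eq:representative}
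L=e(N_r)\,\psi_r-\sum_{I\in\mathcal S_r}e(I)\,\Delta_I
\end{equation}
and such that, for every nonempty $I\subseteq N_r$,
\begin{equation}\label{eq:bound}
|e(I)|\le39\sum_{\substack{x\in I\\ x\ne\min I}}\norm{L}_x\le39\,(|I|-1)\,\norm{L}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:additive}, Theorem~\ref{thm:KR} applies to each $g_x$ with $\varepsilon=\norm L_x$. We obtain numbers $\mu_{x,y}$ with
\begin{equation}\label{eq:measures}
\Bigl|g_x(S)-\sum_{y\in S}\mu_{x,y}\Bigr|\le39\,\norm{L}_x\qquad\text{for all }S\subseteq N_r\setminus\{x\}.
\end{equation}
We need no relation between $\mu_{x,y}$ and $\mu_{y,x}$, because the order selects one of the two. Define the quadratic function
\[
q(I)=\sum_{x\in I}f(x)+\sum_{\substack{x,y\in I\\ y<x}}\mu_{x,y},
\]
and put $e=f-q$. By Lemma~\ref{lem:kernel} we have $L_e=L$. Since $e(x)=0$ for every $x\in N_r$, formula \eqref{eq:rooted} becomes \eqref{eq:representative}.

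Write $I_{<x}=\{y\in I:y<x\}$. Adding the elements of $I$ in increasing order gives
\[
f(I)=\sum_{x\in I}\bigl(f(I_{<x}\cup\{x\})-f(I_{<x})\bigr)=\sum_{x\in I}\bigl(f(x)+g_x(I_{<x})\bigr).
\]
Therefore
\[
e(I)=\sum_{x\in I}\Bigl(g_x(I_{<x})-\sum_{y\in I_{<x}}\mu_{x,y}\Bigr).
\]
The term with $x=\min I$ vanishes, since then $I_{<x}=\emptyset$. The other terms are bounded by \eqref{eq:measures}, and \eqref{eq:bound} follows.
\end{proof}

\section{Effective sums of boundary divisors}

We now compare \eqref{eq:representative} with \eqref{eq:kappa}. For a single root this leaves a large multiple of $\psi_r$. We average over the roots and then apply the following lemma.

\begin{lemma}\label{lem:psi}
We have $2\kappa-\frac{n-2}{n}\,\psi\succeq0$.
\end{lemma}

\begin{proof}
The class equals $\frac{n+2}n\psi-2\Delta$. Every split satisfies $|I|(n-|I|)\ge2(n-2)$. So in the expression given by \eqref{eq:psi}, the coefficient of $\Delta_I$ is at least
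\[
\frac{n+2}{n}\cdot\frac{2(n-2)}{n-1}-2=\frac{2(n-4)}{n(n-1)}\ge0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:boundary}
Every divisor class $L$ on $\M_N$ satisfies $L+195\,\norm L\,\kappa\succeq0$.
\end{theorem}

\begin{proof}
Put $a=39\norm L$. Fix a root $r$ and let $e$ be as in Proposition~\ref{prop:representative}. By \eqref{eq:representative} and \eqref{eq:kappa},
\begin{multline*}
L+a\kappa+2a(n-2)\,\psi_r\\
=\sum_{I\in\mathcal S_r}\bigl(a(|I|-1)-e(I)\bigr)\Delta_I+\bigl(a(n-2)+e(N_r)\bigr)\psi_r.
\end{multline*}
All coefficients on the right are nonnegative by \eqref{eq:bound}; for the last one we use $|N_r|-1=n-2$. As $\psi_r\succeq0$, the left side is $\succeq0$. Averaging over the $n$ choices of $r$ gives
\[
L+a\kappa+2a\,\frac{n-2}{n}\,\psi\succeq0.
\]
Adding $2a$ times the class of Lemma~\ref{lem:psi}, we conclude that $L+5a\kappa\succeq0$.
\end{proof}

\begin{theorem}\label{thm:local}
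Every divisor class $L$ on $\M_N$ satisfies $L+117\sum_{x\in N}\norm L_x\,\psi_x\succeq0$.
\end{theorem}

\begin{proof}
Put $a_x=39\norm L_x$ and $a(I)=\sum_{x\in I}a_x$. If $a(N)=0$, then $L=0$ by Proposition~\ref{prop:representative}. Assume that $a(N)>0$ and fix a root $r$. By \eqref{eq:pair},
\[
\sum_{x\in N_r}a_x(\psi_x+\psi_r)=\sum_{I\in\mathcal S_r}a(I)\,\Delta_I.
\]
With $e$ as in Proposition~\ref{prop:representative}, it follows that
\begin{multline*}
L+\sum_{x\in N_r}a_x\psi_x+2a(N_r)\,\psi_r\\
=\sum_{I\in\mathcal S_r}\bigl(a(I)-e(I)\bigr)\Delta_I+\bigl(a(N_r)+e(N_r)\bigr)\psi_r\succeq0.
\end{multline*}
Adding $3a_r\psi_r\succeq0$ gives
\[
L+\sum_{x\in N}a_x\psi_x+2a(N)\,\psi_r\succeq0.
\]
Average these classes over $r$ with weights $a_r/a(N)$. The result is $L+3\sum_xa_x\psi_x\succeq0$.
\end{proof}

\section{The nef cone}

\subsection{Genus zero}

The F-norm does not increase under restriction to the boundary, and $\kappa$ restricts to $\kappa$. So the induction of \cite{KM,GKM} can be run with no loss in the constant.

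\begin{theorem}\label{thm:nef}
Let $L$ be a divisor class on $\M_N$ and let $t\ge\norm L$. Then $L+195\,t\kappa$ is nef.
\end{theorem}

\begin{proof}
We use induction on $n$, starting from the point $\M_{0,3}$, where every class is zero. Put $P=L+195\,t\kappa$ and let $C\subseteq\M_N$ be an irreducible curve.

If $C$ lies in no boundary divisor, then $\Delta_I\cdot C\ge0$ for all $I$. By Theorem~\ref{thm:boundary} and the ampleness of $\kappa$, we get $P\cdot C\ge0$.

Otherwise $C$ lies in some $\Delta_I=M_1\times M_2$, where each $M_i$ is a moduli space of stable rational curves with fewer than $n$ markings. Let $p_1,p_2$ be the projections and write $L|_{\Delta_I}=p_1^*L_1+p_2^*L_2$. The product of an F-curve of one factor with a zero-dimensional stratum of the other is an F-curve of $\M_N$. Hence $\norm{L_i}\le\norm L\le t$. By induction, both summands of
\[
P|_{\Delta_I}=p_1^*(L_1+195\,t\kappa)+p_2^*(L_2+195\,t\kappa)
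\]
are nef. So $P\cdot C\ge0$ in this case too.
\end{proof}

\begin{corollary}\label{cor:ample}
Suppose that $m\le L\cdot F\le M$ for every F-curve $F$. Then the class
\[
L-(98m-97M)\,\kappa
\]
is nef and is a nonnegative combination of boundary divisors. In particular, $L$ is nef if $98m\ge97M$, and ample if $98m>97M$.
\end{corollary}

\begin{proof}
Put $E=L-\frac{M+m}2\kappa$ and $t=\frac{M-m}2$. Since $\kappa\cdot F=1$ for every $F$, we have $\norm E\le t$. Moreover
\[
E+195\,t\kappa=L-(98m-97M)\,\kappa.
\]
This class is nef by Theorem~\ref{thm:nef}. It is $\succeq0$ by Theorem~\ref{thm:boundary}, because Lemma~\ref{lem:psi} gives $\kappa\succeq0$. The last sentence follows from the ampleness of $\kappa$.
\end{proof}

\begin{corollary}\label{cor:curves}
Every class $C$ in the closed cone of curves of $\M_N$ can be written as
\[
C=\sum_{F,F'}\lambda_{F,F'}\,(98F-97F')\qquad\text{with}\quad\lambda_{F,F'}\ge0,\quad\sum_{F,F'}\lambda_{F,F'}=\kappa\cdot C,
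\]
where $F$ and $F'$ run over the classes of F-curves.
\end{corollary}

\begin{proof}
The classes $98F-97F'$ span a closed polyhedral cone. Its dual cone consists of the $L$ with $98\min_F(L\cdot F)\ge97\max_F(L\cdot F)$. These are nef by Corollary~\ref{cor:ample}, so the cone contains $C$ by duality. Each generator has degree one with respect to $\kappa$, which gives the sum of the coefficients.
\end{proof}

Thus a curve of degree $d$ with respect to $\kappa$ is a signed combination of F-curves whose coefficients have absolute values summing to at most $195d$. There is a corresponding bound for subvarieties of any dimension.

\begin{corollary}
For a $k$-dimensional subvariety $Z\subseteq\M_N$ and divisor classes $L_1,\dots,L_k$, we have
\[
|L_1\cdots L_k\cdot Z|\le195^k\,\norm{L_1}\cdots\norm{L_k}\;(\kappa^k\cdot Z).
\]
\end{corollary}

\begin{proof}
The classes $P_i^\pm=\frac12\bigl(195\norm{L_i}\kappa\pm L_i\bigr)$ are nef by Theorem~\ref{thm:nef}. Expanding the products gives
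\[
\Bigl|\prod_i(P_i^+-P_i^-)\cdot Z\Bigr|\le\prod_i(P_i^++P_i^-)\cdot Z,
\]
which is the claim.
\end{proof}

We next justify the interpretation of $\gamma_n$ given in the introduction.

\begin{proposition}\label{prop:gamma}
For $n\ge4$ we have $1\le\gamma_n\le\gamma_{n+1}\le195$. The F-conjecture holds for $\M_{0,n}$ if and only if $\gamma_n=1$.
\end{proposition}

\begin{proof}
Taking $L=-\kappa$ shows that $\gamma_n\ge1$. The upper bound is Theorem~\ref{thm:nef}.

Let $\pi\colon\M_{0,n+1}\to\M_{0,n}$ forget the last marking. It contracts an F-curve or maps it isomorphically to an F-curve, so $\norm{\pi^*L}\le\norm L$. Hence $\pi^*L+\gamma_{n+1}\norm L\kappa$ is nef. Its restriction to the section $\Delta_{\{1,n+1\}}\cong\M_{0,n}$ is $L+\gamma_{n+1}\norm L\kappa$. This proves $\gamma_n\le\gamma_{n+1}$.

The class $L+\norm L\kappa$ is always F-nef, so the F-conjecture implies $\gamma_n=1$. Conversely, assume that $\gamma_n=1$ and let $L$ be F-nef. Put $t=\norm L/2$. Then $\norm{L-t\kappa}\le t$, and therefore $L=(L-t\kappa)+t\kappa$ is nef.
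\end{proof}

The sequence $\gamma_n$ therefore converges. In characteristic zero it equals $1$ for $n\le8$ by \cite{KM,FM}, and its limit is greater than $1$ by \cite{Ale0}.

\subsection{Higher genus}

Assume that the characteristic is not two and that $g+n\ge4$. On $\M_{g,n}$ let $\kappa=12\lambda-\delta+\psi$ be the first kappa class of Arbarello and Cornalba \cite{AC}. Its pull-back under a gluing map is the sum of the classes $\kappa$ of the factors, and it has positive degree on every one-dimensional stratum $F$. Define
\[
\norm L=\max_F\frac{|L\cdot F|}{\kappa\cdot F}.
\]
Let $j\colon\M_{0,g+n}\to\M_{g,n}$ attach a nodal rational curve of arithmetic genus one at each of the first $g$ markings. By \cite[Theorem~0.3]{GKM}, a rational divisor class on $\M_{g,n}$ is nef if and only if it has nonnegative degree on all one-dimensional strata and its pull-back under $j$ is nef.

\begin{corollary}\label{cor:genus}
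For every divisor class $L$ on $\M_{g,n}$, the class $L+195\norm L\kappa$ is nef.
\end{corollary}

\begin{proof}
By continuity we may assume that $L$ is rational, in which case $\norm L$ is rational. The class in question has nonnegative degree on all one-dimensional strata, by the definition of $\norm L$. The finite map $j$ sends F-curves onto one-dimensional strata, and $j^*\kappa=\kappa$. Hence $\norm{j^*L}\le\norm L$. By Theorem~\ref{thm:nef} the class $j^*L+195\norm L\kappa$ is nef, and the criterion of \cite{GKM} applies.
\end{proof}

\section{An extended example: Fourier entropy}\label{sec:example}

We show that the bound \eqref{eq:bound} cannot be replaced by a constant multiple of $\norm L$, whichever representative is chosen. The construction adapts the logarithmic quasi-linear maps of Kalton and Peck \cite{KP}.

\subsection{Set-up}

Let $d\ge2$ be even, and take $N=\mathbb F_2^d$, so that $n=2^d$. For a character $\chi\colon N\to\{\pm1\}$ and a subset $I\subseteq N$, put
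\[
\widehat I(\chi)=\frac1n\sum_{x\in I}\chi(x).
\]
If $\chi\ne1$, then replacing $I$ by its complement changes the sign of $\widehat I(\chi)$. Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_{\chi\ne1}\widehat I(\chi)^2=\frac{|I|}n\Bigl(1-\frac{|I|}n\Bigr).
\end{equation}
Let $\eta(t)=-t\log_2t$, with $\eta(0)=0$. The function
\[
h(I)=\sum_{\chi\ne1}\eta\bigl(\widehat I(\chi)^2\bigr)
\]
is symmetric. We put $E_d=L_h$.

\subsection{Degrees on F-curves}

\begin{lemma}\label{lem:entropy}
We have $\norm{E_d}\le3/2$.
\end{lemma}

\begin{proof}
Fix a partition $N=A_1\sqcup\dots\sqcup A_4$ and a character $\chi\ne1$, and put $a_i=\widehat{A_i}(\chi)$. Since $a_1+\dots+a_4=0$, we have
\[
s_\chi:=a_1^2+a_2^2+a_3^2+a_4^2=(a_1+a_2)^2+(a_1+a_3)^2+(a_2+a_3)^2.
\]
If $s_\chi=0$, then $\chi$ contributes nothing to \eqref{eq:degree}. Otherwise, dividing the terms of these two sums by $s_\chi$ gives probability vectors $p$ and $p'$, of lengths four and three. Their entropies $H(p)=\sum_i\eta(p_i)$ and $H(p')$ both lie in $[0,2]$.

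The identity $\eta(st)=s\eta(t)+t\eta(s)$ shows that the contribution of $\chi$ to \eqref{eq:degree} is $s_\chi\bigl(H(p)-H(p')\bigr)$. Its absolute value is at most $2s_\chi$. Finally, \eqref{eq:parseval} gives
\[
\sum_{\chi\ne1}s_\chi=1-\sum_{i=1}^4\frac{|A_i|^2}{n^2}\le\frac34.\qedhere
\]
\end{proof}

\subsection{Coefficients}

\begin{proposition}\label{prop:coefficients}
If $f$ is a symmetric function with $L_f=E_d$, then
\[
\max_I|f(I)|\ge\frac{n-1}{8n}\,d.
\]
\end{proposition}

\begin{proof}
For $\sigma\colon N\to\{\pm1\}$ put $I_\sigma=\sigma^{-1}(1)$ and
\[
\Lambda_\sigma(f)=\frac1n\sum_\chi f(I_{\sigma\chi}),
\]
where the sum runs over all $n$ characters. For $x\ne y$, exactly half of the functions $\sigma\chi$ take different values at $x$ and $y$. So $\Lambda_\sigma(c_{xy})=1/2$, whatever $\sigma$ is. By Lemma~\ref{lem:kernel}, the number $\Lambda_\sigma(f)-\Lambda_1(f)$ depends only on the class $L_f$. We may therefore compute it with $h$.

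The indicator function of $I_\sigma$ is $(1+\sigma)/2$. For $\chi\ne1$, the only nonzero Fourier coefficient of $I_\chi$ at a nontrivial character is $\widehat{I_\chi}(\chi)=1/2$. Hence $h(I_\chi)=1/2$. Since $h(N)=0$, we get $\Lambda_1(h)=\frac{n-1}{2n}$.

Now take $\sigma(x)=(-1)^{x_1x_2+\dots+x_{d-1}x_d}$. All its Fourier coefficients are $\pm n^{-1/2}$: this is immediate for $d=2$, and the general case follows by taking products. The same then holds for each $\sigma\chi$. So
\[
\Lambda_\sigma(h)=(n-1)\,\eta\Bigl(\frac1{4n}\Bigr)=\frac{(n-1)(d+2)}{4n}.
\]
Thus $\Lambda_\sigma(f)-\Lambda_1(f)=\frac{(n-1)d}{4n}$. The left side is at most $2\max_I|f(I)|$, and the claim follows.
\end{proof}

By Lemma~\ref{lem:entropy} and Theorem~\ref{thm:nef}, the divisors $\kappa\pm\frac1{300}E_d$ are ample for every even $d$. By Proposition~\ref{prop:coefficients}, there is no way of writing them that keeps their coefficients within a bounded distance of those of $\kappa$ as $d$ grows.

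\end{document}
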